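\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\fd}{\mathfrak d}
\newcommand{\rr}{\mathsf r}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Entropic Ricci curvature of spin systems]{Positive entropic Ricci curvature for spin systems with summable influences}
\author{Claude}
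\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a binary Markov random field on a finite graph of bounded degree, with conditional probabilities bounded below and summable influences. We construct a finite-range reversible dynamics for $\pi$ whose entropic Ricci curvature is positive, uniformly in the size of the graph. The interaction need not be weak, and the graph may be an expander. For the class of Ising models of maximal degree $\Delta$, such dynamics exist precisely below the uniqueness threshold of the $\Delta$-regular tree. The proof rests on a dimension-free fibration theorem, which lifts positive curvature from one marginal of $\pi$ to a larger one.
\end{abstract}

\maketitle

\section{Introduction}

The law of a finite reversible Markov chain evolves by steepest descent of the entropy with respect to the transport metric $\cW$ found by Maas \cite{Ma11} and Mielke \cite{Mi11}; see also \cite{CHLZ12}. Following Lott, Sturm and Villani \cite{LV09,St06}, Maas proposed to write $\Ric\ge\kappa$ if the entropy is $\kappa$-convex along $\cW$-geodesics, and raised the problem of verifying this in concrete models. A positive bound yields exponential contraction in $\cW$, convex decay of the entropy, and HWI, modified logarithmic Sobolev, Talagrand and Poincar\'e inequalities \cite{EM12}.

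For Gibbs measures on sparse graphs, the positive bounds known to us are perturbative \cite{EHMT17,Pe23}. They leave open whether positive curvature belongs to weak interactions only, or to the whole high-temperature phase. We show that it persists as long as influences are summable, provided that the local dynamics may be chosen, much as one chooses a Riemannian metric on a given manifold.

\subsection*{Notation}
Let $G=(V,E)$ be a finite connected graph with distance $d$ and degrees at most $\Delta$, where $\Delta\ge3$. For $z\in\{0,1\}^V$ and $D\subseteq V$, the configuration $z+D$ is obtained by flipping the spins in $D$. We set $\nabla_if(z)=f(z+i)-f(z)$ and write $\|\cdot\|$ for the supremum norm.

Let $\pi$ be a strictly positive probability measure on $\{0,1\}^V$. The \emph{influence} of $u$ on $v\neq u$ is
\[
I(u,v)=\max\big|\pi(z_v=1\,|\,z_\Lambda=\tau,z_u=1)-\pi(z_v=1\,|\,z_\Lambda=\tau,z_u=0)\big|\;,
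\]
the maximum being taken over $\Lambda\subseteq V\setminus\{u,v\}$ and $\tau\in\{0,1\}^\Lambda$. Our assumptions are the following.
\begin{itemize}
\item[(A1)] (Markov property): the conditional law of the spins in a set, given all other spins, depends only on those adjacent to the set.
\item[(A2)] (Soft constraints): all single-site conditional probabilities are at least $p_*>0$.
\item[(A3)] (Summable influences): $\sum_{u\ne v}I(u,v)\le\chi$ for all $v$.
\end{itemize}

A \emph{chain} for $\pi$ jumps from $z$ to $z+D$ at rate $c(z,D)$, where $\pi(z)c(z,D)=\pi(z+D)c(z+D,D)$. It is \emph{$R$-local} if $c\le1$, if $c(\cdot,D)=0$ whenever $\diam D>R$, and if $c(z,D)$ depends only on the spins within distance $R$ of $D$.

\subsection*{Curvature from decay of influences}
Here is the main result.

\begin{theorem}\label{thm:main}
Given $\Delta$, $p_*$ and $\chi$, there exist $R<\infty$ and $\kappa>0$ such that every $\pi$ satisfying \emph{(A1) -- (A3)} has an irreducible $R$-local chain with $\Ric\ge\kappa$.
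\end{theorem}

Call a family of measures \emph{uniformly curved} if the conclusion holds for all its members with the same $R$ and $\kappa$. We apply the theorem to the Ising models
\begin{equation}\label{eq:ising}
\pi(\sigma)\propto\exp\Big(\sum_{uv\in E}\beta_{uv}\sigma_u\sigma_v+\sum_vH_v\sigma_v\Big)\;,\qquad|\beta_{uv}|\le\beta\;,\quad|H_v|\le H\;,
\end{equation}
where $\sigma=2z-1$, and where $\Delta$, $\beta$ and $H$ are fixed.

\begin{theorem}[Sharp threshold]\label{thm:ising}\mbox{}
\begin{enumerate}
\item The family of all models \eqref{eq:ising} is uniformly curved if and only if $(\Delta-1)\tanh\beta<1$.
\item A family of models \eqref{eq:ising} with $\beta_{uv}\ge0$ is uniformly curved if the zero-field susceptibility $\max_v\sum_u\langle\sigma_u\sigma_v\rangle_0$ is bounded. For zero-field models with constant coupling on vertex-transitive graphs, this condition is also necessary.
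\end{enumerate}
\end{theorem}

\begin{remark*}[Lattices]
On an infinite transitive graph the susceptibility is finite at all temperatures above the critical one \cite{ABF87,DT16}. At these temperatures part (2) covers all finite connected subgraphs, with arbitrary boundary conditions. This includes $\mathbb Z^d$ and hyperbolic lattices.
\end{remark*}

\begin{remark*}[Scope]
Our chain flips several nearby spins at once, and we make no claim about the curvature of single-site Glauber dynamics. The constants come in part from compactness arguments and are not explicit. Hard constraints are excluded. Since the maximum over $\tau$ is taken inside the sum, (A3) is stronger than spectral independence.
\end{remark*}

\subsection*{Lifting positive curvature}
Split $V$ into boundedly many sparse classes. Given the spins in the first $k$ classes, those in the next class are nearly independent. Each marginal of $\pi$ is thus fibred over the previous one, with weakly interacting fibres. We run a fast heat-bath dynamics in the fibres and lift each jump of the base by a coupling of two fibre measures. This is modelled on the shrinking of fibres by which Nash \cite{Na79} and Poor \cite{Po75} obtained positive Ricci curvature on bundles.

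In our situation the fibres are not isomorphic, and they depend strongly on the base point. The resulting errors in the Hessian grow with the speed of the fibre dynamics. We absorb them by adding noise to the coupling along a random tree. Through the strict concavity of the logarithmic mean, this noise produces positive terms which control the oscillation of both the density and the potential along the fibres.

\subsection*{Related work}
Erbar, Henderson, Menz and Tetali \cite{EHMT17}, building on \cite{EM12,FM16}, proved size-independent curvature bounds for Glauber dynamics at sufficiently high temperature. Lemma \ref{lem:square}(i) comes from these papers, and Lemmas \ref{lem:single} and \ref{lem:pair} are variants of arguments in \cite{EHMT17}. Pedrotti \cite{Pe23} obtained further bounds from Conforti's coupling rates \cite{Co22}, again under an explicit smallness condition. Ollivier \cite{Ol09} bounded his coarse curvature under Dobrushin's condition.

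Logarithmic Sobolev inequalities are already known in the regimes considered here \cite{BD24,CLV21}, by methods which do not give geodesic convexity. For Theorem \ref{thm:ising} we use Weitz's recursion \cite{We06} and the correlation inequality of Ding, Song and Sun \cite{DSS23}.

\subsection*{Structure of the paper}
Section \ref{sec:small} studies the Hessian of the entropy on a few points. Section \ref{sec:local} states the fibration theorem and deduces Theorem \ref{thm:main}. Section \ref{sec:lift} constructs the lifted jumps, and Section \ref{sec:proof} proves the fibration theorem. The Ising model is treated in Section \ref{sec:ising}. Two auxiliary results are proved in the appendices.

We write $\lesssim$ and $\asymp$ for inequalities up to constants depending only on $\Delta,p_*,\chi$. A constant $C$, or a quantity called \emph{bounded}, may also depend on parameters fixed earlier. It never depends otherwise on $G$ or $\pi$.

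\section{Analysis on triangles, squares and cubes}\label{sec:small}

Let $\theta(s,t)=\int_0^1s^{1-p}t^p\,\mathrm dp$ be the logarithmic mean, and let $\rho>0$ and $\psi$ be functions on a finite set. For an \emph{edge}, that is, an ordered pair $e=(z,z')$, we set
\[
\theta_e=\theta(\rho_z,\rho_{z'})\;,\qquad g_e=\psi_{z'}-\psi_z\;,\qquad a(e)=\theta_eg_e^2\;,
\]
and we write $\partial_k\theta_e$ for the partial derivatives at $(\rho_z,\rho_{z'})$. For $e=(z,z')$ and $e'=(z,z'')$ put
\begin{align*}
T_0(z;z',z'')&=\partial_1\theta_e\,(\rho_{z''}-\rho_z)g_e^2+2\theta_eg_eg_{e'}\;,\\
T(z;z',z'')&=T_0(z;z',z'')+T_0(z;z'',z')\;.
\end{align*}
Points may coincide, and $T(z;z',z)=0$. By the Hessian criterion of \cite{EM12} (see also \cite[Sections 2 and 3]{EHMT17}), an irreducible chain satisfies $\Ric\ge\kappa$ if and only if $B\ge2\kappa A$ for all $\rho,\psi$, where
\begin{equation}\label{eq:AB}
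\begin{aligned}
A&=\sum_{z,D}\pi(z)c(z,D)\,a(z,z+D)\;,\\
B&=\sum_{z,D,D'}\pi(z)c(z,D)c(z,D')\,T(z;z+D,z+D')\;.
\end{aligned}
\end{equation}

As $\theta$ is concave and homogeneous, for $\hat e=(\hat z,\hat z')$ we have
\[
\fd(e,\hat e):=\rho_{\hat z}\,\partial_1\theta_e+\rho_{\hat z'}\,\partial_2\theta_e-\theta_{\hat e}\ge0\;,
\]
with equality if and only if $\rho_{\hat z}/\rho_{\hat z'}=\rho_z/\rho_{z'}$. In particular $\partial_1\theta+\partial_2\theta\ge1$. If $\rho_z\le\rho_{z'}$, the integral formula gives $\partial_1\theta_e\ge\frac12$ and $\rho_{z'}\partial_2\theta_e\ge\frac12\theta_e$. Since $T(z;z',z')\ge2(\rho_{z'}\partial_1\theta_e+\theta_e)g_e^2$, the diagonal term
\[
b(e):=T(z;z',z')+T(z';z,z)
\]
dominates $a(e)$, $\max(\rho_z,\rho_{z'})g_e^2$ and $(\rho_{z'}\partial_1\theta_e+\rho_z\partial_2\theta_e)g_e^2$.

\subsection*{Pointwise estimates}

\begin{lemma}[Squares and triangles]\label{lem:square}\mbox{}
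\begin{enumerate}[(i)]
\item For points $z_k$ indexed by $\mathbb Z/4\mathbb Z$ we have $\sum_kT(z_k;z_{k-1},z_{k+1})\ge0$.
\item Let $e=(z,z')$, $\hat e=(\hat z,z')$, $f=(z,\hat z)$, and put $\Theta(z,\hat z;z')=T(z;z',\hat z)+T(\hat z;z',z)$. Then $\Theta(z,\hat z;z')$ equals
\[
\fd(e,\hat e)g_e^2+\fd(\hat e,e)g_{\hat e}^2+\big(\theta_e+\theta_{\hat e}+\theta_f+\rho_{z'}(\partial_1\theta_f+\partial_2\theta_f)\big)g_f^2\;.
\]
\item If moreover $\rho_z\le\rho_{z'}$, then $a(e)\le4a(\hat e)+4\Theta(z,\hat z;z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $e=(z,z')$ and $\hat e=(\hat z,\hat z')$,
\begin{equation}\label{eq:side}
T_0(z;z',\hat z)+T_0(z';z,\hat z')=\big(\theta_{\hat e}-\theta_e+\fd(e,\hat e)\big)g_e^2+2\theta_eg_e(g_e-g_{\hat e})\;.
\end{equation}
Adding the same identity with $e$ and $\hat e$ exchanged gives
\[
\fd(e,\hat e)g_e^2+\fd(\hat e,e)g_{\hat e}^2+(\theta_e+\theta_{\hat e})(g_e-g_{\hat e})^2\;.
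\]
For (i), apply this to both pairs of opposite sides. For (ii), take $\hat z'=z'$ and add $T_0(z;\hat z,z')+T_0(\hat z;z,z')$. In (iii) we have $\theta_e\le2\theta_{\hat e}+2\fd(e,\hat e)$, and we use $g_e^2\le2g_{\hat e}^2+2g_f^2$ in the first term.
\end{proof}

The parameters in the next estimate will allow us to handle jumps of very small rate. Put $\Pi(z;z',z'')=\rho_{z''}\,\partial_1\theta_e\,g_e^2+\rho_{z'}\,\partial_1\theta_{e'}\,g_{e'}^2$.

\begin{lemma}[A single term]\label{lem:single}
For $e=(z,z')$, $e'=(z,z'')$ and $\Lambda,\Lambda'\ge1$,
\[
T(z;z',z'')\ge\tfrac12\Pi(z;z',z'')-10\Lambda'a(e)-10\Lambda a(e')-\e^{-\Lambda}b(e)-\e^{-\Lambda'}b(e')\;.
\]
\end{lemma}

\begin{proof}
Let $m=\rho_z+\rho_{z'}$ and $s=\log(m/\rho_z)$. Then $\theta_e\le\theta(\rho_z,m)\le2m/(1+s)$, whereas $\theta(m,\e^{-\Lambda'}\rho_z)\ge m/(2s+2\Lambda')$. By concavity,
\[
\theta_e\le4\Lambda'\theta(m,\e^{-\Lambda'}\rho_z)\le4\Lambda'\big(m\,\partial_1\theta_{e'}+\e^{-\Lambda'}\rho_z\,\partial_2\theta_{e'}\big)\;.
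\]
Consequently
\[
2\theta_e|g_eg_{e'}|\le8\Lambda'a(e)+\tfrac12\big(\rho_{z'}\partial_1\theta_{e'}g_{e'}^2+a(e')+\e^{-\Lambda'}b(e')\big)\;.
\]
Add the symmetric estimate and use $\rho_z\partial_1\theta_e\le\theta_e$.
\end{proof}

The term $T(z;z',\hat z)$ is of first order in the variation of $(\rho,\psi)$ between $z$ and $\hat z$. Its increments in $z'$ are of second order, in the following uniform sense.

\begin{lemma}[Second differences]\label{lem:second}
If $\rho_{\hat z}\le\rho_z$, then $|T(z;\hat z',\hat z)-T(z;z',\hat z)|\lesssim\mathcal R$, where
\[
\mathcal R=\Theta(z,\hat z;z')+\Theta(z,\hat z;\hat z')+\Theta(z',\hat z';z)+b(z,\hat z)+b(z',\hat z')\;.
\]
\end{lemma}

\begin{proof}
Denote the edges $(z,z')$, $(\hat z,z')$, $(z,\hat z')$, $(\hat z,\hat z')$ by $00$, $10$, $01$, $11$. Put $g=g_{00}$, $u=\psi_{\hat z}-\psi_z$, $v=\psi_{\hat z'}-\psi_{z'}$ and $m=\max(\rho_z,\rho_{z'},\rho_{\hat z'})$. Let $\fd$ be the minimum of $m$ and the sum of the six numbers $\fd(\cdot,\cdot)$ occurring in the three triangles. Lemma \ref{lem:square}(ii) shows that
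\[
m(u^2+v^2)+\fd g^2\lesssim\mathcal R\;.
\]
By \eqref{eq:side} and Lemma \ref{lem:square}(ii),
\[
T(z;z',\hat z)=(\theta_{10}-\theta_{00})g^2+2\big(\theta_{00}+\theta(\rho_z,\rho_{\hat z})\big)gu+O(\mathcal R)\;,
\]
and similarly for $\hat z'$, with $g+v$ in place of $g$. Up to $O(\mathcal R)$, the difference is therefore
\[
(\theta_{11}-\theta_{01}-\theta_{10}+\theta_{00})g^2+2(\theta_{11}-\theta_{01})gv+2(\theta_{01}-\theta_{00})gu\;.
\]
Since $\fd(00,11)\ge0$ and $\fd(01,10)\ge0$, the first bracket lies between $-\fd(01,11)-\fd(01,00)$ and $\fd(00,10)+\fd(00,01)$. Thus it is $O(\fd)$.

It remains to show that the other two brackets are $O(\sqrt{m\fd})$. Let two edges $e,\hat e$ carry the values $(s,t)$ and $(s,qt)$, with $q\le1$ and $s,t\le m$. Then $0\le\theta_e-\theta_{\hat e}\le(1-q)\theta_e$, and
\[
\fd(e,\hat e)=\int_0^1s^{1-p}t^p(1-p+pq-q^p)\,\mathrm dp\ge\frac{(1-q)^2}2\int_0^1p(1-p)s^{1-p}t^p\,\mathrm dp\;.
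\]
Discarding the $p$ within distance $\theta_e/(4m)$ of $\{0,1\}$, we see that the last integral is at least $\theta_e^2/(16m)$. Hence $(\theta_e-\theta_{\hat e})^2\le32m\,\fd(e,\hat e)$, which suffices.
\end{proof}

\subsection*{Estimates on a cube}
In the next two lemmas, $z$ and $z'$ range over all points of a cube.

\begin{lemma}[Long edges]\label{lem:long}
For $k\ge1$ and $\delta>0$ there is $C=C(k,\delta)$ such that, on $\{0,1\}^k$,
\[
\sum_{z,z'}a(z,z')\le\delta\sum_{z,z',i}\Pi(z;z',z+i)+C\sum_{z,i}a(z,z+i)\;.
\]
\end{lemma}

\begin{proof}
Normalise so that $\max\rho=\max\psi=1$ and $\min\psi=0$. Then $\sum\Pi\ge1/(2k^2)$: take $z,i$ with $|\nabla_i\psi(z)|\ge1/k$ and $\rho_z\le\rho_{z+i}$, and take $\rho_{z'}=1$. Consider a convergent sequence of counterexamples with $C\to\infty$. Along it $\sum\Pi$ is bounded, $\sum a(z,z+i)\to0$, and the left-hand side stays away from $0$.

If the limit of $\rho$ is positive, the limit of $\psi$ is constant, which is impossible. Otherwise $\rho_z=0<\rho_{z+i}$ in the limit, for some $z$ and $i$. For each $z'$ in the limiting support of $\rho$ we have $\partial_1\theta(\rho_z,\rho_{z'})\to\infty$, hence $\psi_{z'}-\psi_z\to0$. The limit of $\psi$ is thus constant on this support, and the left-hand side tends to $0$, a contradiction.
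\end{proof}

\begin{lemma}[Collapsing a fibre]\label{lem:collapse}
Let $W,W'$ be disjoint sets with $|W\cup W'|\le k$. On $\{0,1\}^{W\cup W'}$, let $\Phi$ be a combination of the terms $T$ with coefficients in $[0,1]$ and the terms $a$ with coefficients in $[-1,1]$. Suppose that $\Phi\ge0$ whenever $\rho$ and $\psi$ depend only on the spins in $W$. Then, for $\delta>0$ and all $\rho,\psi$,
\[
\Phi+\delta\sum_{z,z'}b(z,z')+C(k,\delta)\sum_{z,z'}\sum_{j\in W'}\Theta(z,z+j;z')\ge0\;.
\]
\end{lemma}

\begin{proof}
Normalise as before, so that $\sum b\ge\frac14$. Lemma \ref{lem:single} gives $\Phi\ge-\frac\delta2\sum b-C'\sum a$. Along a convergent sequence of counterexamples $(\Phi,\rho,\psi)$ with $C\to\infty$, it follows that $\sum b$ is bounded, $\sum\Theta\to0$, and $\sum a$ stays away from $0$.

If the limit of $\rho$ has a zero, the bound on $\sum b$ forces $\sum a\to0$ as in the previous proof. So the limit is positive, and all the triangle terms vanish there. By Lemma \ref{lem:square}(ii), $\psi$ does not depend on the spins in $W'$. For each $z$ there is $z'$ with $\psi_{z'}\ne\psi_z$, so the equality case of $\fd\ge0$ shows the same for $\rho$. Hence $\Phi\ge0$ in the limit, a contradiction.
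\end{proof}

\section{Local positivity}\label{sec:local}

From now on we assume (A1) -- (A3). For $U\subseteq V$ let $\pi_U$ be the marginal on $\{0,1\}^U$; distances are always measured in $G$. The marginals are not Markov fields, but they have the following regularity, proved in Appendix \ref{app:marg}.

\begin{proposition}[Regularity of marginals]\label{prop:J}
Put $h=\log\pi_U$ and
\[
J(i,j)=(2\Delta)^{-2d(i,j)}+\sum_{k\in U}\|\nabla_i\nabla_j\nabla_kh\|\;,\qquad i,j\in U\;.
\]
There is $\delta_0=\delta_0(\Delta,p_*,\chi)>0$ such that $\|\nabla_ih\|+\sum_j\e^{2\delta_0d(i,j)}J(i,j)\lesssim1$.
\end{proposition}

Since $\nabla_j^2=-2\nabla_j$, we also have $\|\nabla_i\nabla_jh\|\le J(i,j)$.

Consider a non-negative matrix whose indices are attached to sites of $G$, boundedly many to each site. We call it \emph{localised} if, for some $C$, its row and column sums with the weight $\e^{d/C}$ are at most $C$. This property is preserved by sums, products, transposition and entrywise multiplication by powers of $1+d$.

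\begin{definition}[Tame chain]
A chain for $\pi_U$ is \emph{tame} if its jumps form a family $\cD$ of non-empty sets of bounded diameter containing all singletons, if $1/C\le c(z,D)\le C$ for $D\in\cD$, and if the matrix $\|\nabla_j\log c(\cdot,D)\|$ is localised.
\end{definition}

Our induction will use a local version of the inequality $B\ge2\kappa A$. A \emph{form} is a formal expression
\[
\sum_z\pi_U(z)\Big(\sum_{D,D'\in\cD}w(z,D,D')\,T(z;z+D,z+D')+\sum_{D\in\cD}w'(z,D)\,a(z,z+D)\Big)\;,
\]
where terms that agree by the symmetry of $T$ or of $a$ are identified. Terms with an empty jump vanish and are ignored.

\begin{definition}[Local positivity]
We write $\Phi\succeq\Psi$ if $\Phi-\Psi=\sum_{v\in U}\Phi_v$ coefficientwise, where each form $\Phi_v$ has bounded coefficients with $w\ge0$, involves only sets within bounded distance of $v$, and is non-negative for all $\rho,\psi$.

Let $B_r$ and $\cS$ be the parts of $B$ with $d(D,D')\le r$ and with $D=D'$, respectively. A tame chain is \emph{locally positive} if there are constants $r_0$ and $\kappa>0$ such that $B_r\succeq\kappa\cS$ for all $r\ge r_0$. The bounds implicit in $\succeq$ may depend on $r$.
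\end{definition}

The relation $\succeq$ is transitive and additive. Observe that $b$ and $\Theta$ are sums of terms $T$. Hence, if a part of $B$ of bounded range is estimated from below by negative multiples of $b$ and $\Theta$ and arbitrary multiples of $a$, with bounded coefficients, then the estimate holds in the sense of $\succeq$. We use this without further comment.

\begin{lemma}[Almost commuting jumps]\label{lem:pair}
Let $c(z),c'(z)>0$ be reversible rates for flipping $D$ and $D'$, respectively, and put
\[
\omega=\sum_{j\in D}\|\nabla_j\log c'\|+\sum_{j\in D'}\|\nabla_j\log c\|\;.
\]
With $e=(z,z+D)$, $e'=(z,z+D')$ and $\Lambda,\Lambda'\ge1$,
\begin{multline*}
\sum_z\pi_Ucc'\,T(z;z+D,z+D')\\
\ge-\omega\sum_z\pi_Ucc'\big(10\Lambda'a(e)+10\Lambda a(e')+\e^{-\Lambda}b(e)+\e^{-\Lambda'}b(e')\big)\;.
\end{multline*}
\end{lemma}

\begin{proof}
Let $w=\pi_Ucc'$, and let $w_*(z)$ be its minimum over the square generated by $D$ and $D'$ at $z$. Reversibility gives $w(z+D)/w(z)=c'(z+D)/c'(z)$, and likewise for $D'$. Hence $0\le w-w_*\le\omega w$. Now $\sum w_*T\ge0$ by Lemma \ref{lem:square}(i), and Lemma \ref{lem:single} applies to the rest.
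\end{proof}

\begin{theorem}[Fibration theorem]\label{thm:fib}
There is $L=L(\Delta,p_*,\chi)$ with the following property. Let $X,F\subseteq V$ be disjoint, and suppose that distinct sites of $F$ are at distance more than $L$. If $X=\emptyset$, or if $\pi_X$ has a locally positive tame chain, then $\pi_{X\cup F}$ has such a chain. Its constants depend only on $\Delta,p_*,\chi$ and the constants of the given chain.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Greedy colouring splits $V$ into at most $\Delta^{L+1}$ classes in which distinct sites are at distance more than $L$. Adding them one at a time, we obtain a locally positive tame chain for $\pi$ with constants depending only on $\Delta,p_*,\chi$.

To make it local, let $c^\circ(z,D)$ be the value of $c(\cdot,D)$ after the spins at distance more than $R$ from $D$ have been set to $0$. These rates are reversible by (A1). The norms $\|\nabla_j\log c(\cdot,D)\|$ do not increase, and $c^\circ/c\to1$ uniformly as $R\to\infty$. Note that $\cS$ dominates $\sum_{z}\sum_{D\in\cD}\pi(z)b(z,z+D)$ up to a constant.

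By Lemma \ref{lem:pair} we can fix $r\ge r_0$, independently of $R$, such that the pairs with $d(D,D')>r$ contribute at least $-\frac\kappa4\cS$ to $B^\circ$. For $\delta>0$ and large $R$, the coefficients of $B_r^\circ-(1-\delta)B_r$ lie between $0$ and $C\delta$. Lemma \ref{lem:single} then gives $B_r^\circ\ge(1-\delta)\kappa\cS-C\delta\cS$. For small $\delta$ we obtain $B^\circ\ge\frac\kappa2\cS\ge A^\circ/C$. Finally, divide the rates by a constant so that they are at most $1$.
\end{proof}

\section{Lifting a jump to the fibres}\label{sec:lift}

Let $U=X\cup F$ be as in Theorem \ref{thm:fib}. In this section and the next we write $\pi$ for $\pi_U$ and $z=(x,y)\in\{0,1\}^X\times\{0,1\}^F$. Let $\eps>0$ be sufficiently small in terms of $\Delta,p_*,\chi$, and put $\eta=\eps^{1/5}$. By Proposition \ref{prop:J} we may choose $L$ such that
\begin{equation}\label{eq:weak}
\sum_{j\in F\setminus i}\e^{\delta_0d(i,j)}J(i,j)\le\eps\;,\qquad i\in F\;.
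\end{equation}
For $j\in F$ let $c_j(z)=\pi(z+j)/(\pi(z)+\pi(z+j))$ be the heat-bath rate.

A \emph{move} $\gamma$ consists of a site $v_\gamma\in X$, a possibly empty set $D_\gamma\subseteq X$ within bounded distance of $v_\gamma$, and a $\pi_X$-reversible rate $1/C\le c_\gamma(x)\le C$ for flipping $D_\gamma$. We consider a family of moves, boundedly many at each site, for which $s(\gamma,j)=\|\nabla_j\log c_\gamma\|$ is localised. The lift depends on a radius $R$. All constants displayed in this section are independent of $R$.

\subsection*{Transport between two fibres}
Fix $\gamma$. Let $J^\circ$ be the restriction of $J$ to $F\times F$ with the diagonal removed, and define
\begin{gather*}
J_\gamma(j)=\sum_{l\in D_\gamma\cup\{v_\gamma\}}J(l,j)\;,\qquad\vartheta_i=\min\{1,J_\gamma(i)/\eps\}\;,\\
\phi=C_0\sum_{n\ge0}(\eps^{-1/2}J^\circ)^n\vartheta\;,\qquad\bar\phi_j=J_\gamma(j)+\sum_{i\in F}\phi_iJ(i,j)\;,
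\end{gather*}
for $i\in F$ and $j\in U$. Here $1\le C_0\lesssim1$ is fixed in the next proof. By \eqref{eq:weak}, both $\phi$ and $\bar\phi$ are localised as matrices indexed by moves and sites. Moreover $\phi\le\bar\phi$ on $F$, and
\begin{equation}\label{eq:phi}
(2\Delta)^{-2d(v_\gamma,i)}\le\phi_i\le2C_0\;,\qquad\sum_{i\in F\setminus j}\phi_iJ(i,j)\le\sqrt\eps\,\phi_j\quad(j\in F)\;.
\end{equation}

Let $N=\{i\in F:d(v_\gamma,i)\le R\}$, and call the sites of $U\setminus N$ \emph{frozen}. Put $h'(z)=h(z+D_\gamma)-h(z)$. For fixed frozen spins and $t\in[0,1]$, let $\nu_t$ be the probability measure on $\{0,1\}^N$ proportional to $\e^{h+th'}$, and let $q_i$ be its heat-bath rates. As in Moser's construction \cite{Mo65}, we transport $\nu_t$ by means of a Poisson equation:
\begin{equation}\label{eq:poisson}
-\cL u=h'-\nu_t(h')\;,\qquad\cL=\sum_{i\in N}\phi_iq_i\nabla_i\;.
\end{equation}
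We regard $u$ and $q_i$ as functions of $t$ and of all spins in $U$, and include $t$ in the supremum norm. For $i\in N$ and $j\in U\setminus i$ set
\[
u_{ij}=\|\nabla_i\nabla_ju\|\;,\qquad\alpha_{ij}=J(i,j)+u_{ij}\;,\qquad\alpha_{ii}=0\;.
\]

\begin{lemma}[Regularity of the transport]\label{lem:poisson}
For $i\in N$ we have
\[
\|\nabla_iu\|\le1\;,\qquad\sum_{j\in F}\alpha_{ij}\lesssim\sqrt\eps\;,\qquad\sum_{j\in U}\alpha_{ij}\le C\;.
\]
The sum $\sum_{i\in N}\phi_i\alpha_{ij}$ is $\lesssim\sqrt\eps\,\phi_j$ for $j\in N$, and $\lesssim\bar\phi_j$ for all $j\in U$. For frozen $j$ we have $\|\nabla_j\nu_t(h')\|\lesssim\bar\phi_j$.
\end{lemma}

\begin{proof}
Put $\sigma_j=1$ on $F$ and $\sigma_j=\eps$ on $X$, so that $\sum_{j\ne i}\sigma_jJ(i,j)\lesssim\eps$ for $i\in F$. Telescoping over $D_\gamma$ gives $\|\nabla_ih'\|+\sum_j\|\nabla_i\nabla_jh'\|\lesssim J_\gamma(i)$. Also, the differences of $h'$ are at most twice those of $h$ in norm. Hence, for $i\in N$,
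\[
\|\nabla_ih'\|\lesssim\vartheta_i\;,\qquad\sum_{j\ne i}\sigma_j\|\nabla_i\nabla_jh'\|\lesssim\eps\vartheta_i\;.
\]
Since $q_k$ is the logistic function of $\nabla_k(h+th')$, for $j\ne k$ we have
\[
\|\nabla_jq_k\|+\sum_{i\ne j,k}\|\nabla_i\nabla_jq_k\|\lesssim J(j,k)\;.
\]

Let $\cL^i$ be $\cL$ without its $i$-th term. As $\nabla_i(q_i\nabla_iu)=-\nabla_iu$, equation \eqref{eq:poisson} yields
\begin{equation}\label{eq:diff}
(\phi_i-\cL^i)\nabla_iu=\nabla_ih'+\sum_{k\in N\setminus i}\phi_k(\nabla_iq_k)\,\nabla_ku(\cdot+i)\;.
\end{equation}
By the maximum principle and \eqref{eq:phi}, $\max_i\|\nabla_iu\|\lesssim C_0^{-1}+\sqrt\eps\max_i\|\nabla_iu\|$. This gives the first claim if $C_0$ is large.

Now apply $\nabla_j$ to \eqref{eq:diff}. With $\phi'_j=\phi_j\one_N(j)$, the maximum principle gives
\begin{multline}\label{eq:second}
(\phi_i+\phi_j')u_{ij}\le\|\nabla_i\nabla_jh'\|+2\phi'_j\|\nabla_iq_j\|\\
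+\sum_{k\in N\setminus\{i,j\}}\phi_k\big(\|\nabla_jq_k\|u_{ik}+\|\nabla_iq_k\|u_{kj}+\|\nabla_i\nabla_jq_k\|\big)\;.
\end{multline}
Let $Z=\max_i\phi_i^{-1}\sum_j\sigma_j(\phi_i+\phi'_j)u_{ij}$. Multiply \eqref{eq:second} by $\sigma_j/\phi_i$ and sum over $j$. Estimating the five terms in order, we get
\[
Z\lesssim\eps+\sqrt\eps+\eps Z+\sqrt\eps Z+\sqrt\eps\;.
\]
Thus $Z\lesssim\sqrt\eps$. This proves the row bounds and, by symmetry, the column bound for $j\in N$. For frozen $j$, summing \eqref{eq:second} over $i$ gives $\sum_i\phi_iu_{ij}\lesssim\bar\phi_j+\eps\sum_k\phi_ku_{kj}$, which is the remaining column bound. Finally, for frozen $j$,
\[
\nabla_j\nu_t(h')=\nabla_jh'+\cL\nabla_ju+\sum_k\phi_k(\nabla_jq_k)\,\nabla_ku(\cdot+j)\;,
\]
and we integrate against $\nu_t$.
\end{proof}

For $S\subseteq N$ put $\phi_i^S=\phi_i+\one_S(i)$. Starting from $z$, flip each $i\in N$ during the time interval $[0,1]$ at the rate
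\[
\rr_i=q_i\big(\phi_i^S+\tfrac12\phi_i\nabla_iu\big)\;.
\]
Let $K^S(z,D)$ be the probability of ending at $z+D$, and write $K^S(z,f)=\sum_DK^S(z,D)f(D)$. By \eqref{eq:poisson}, $\nu_t$ solves the forward equation. The time-reversed rates are $q_i(\phi_i^S-\frac12\phi_i\nabla_iu)$, and these are the rates associated with $x+D_\gamma$. Hence
\begin{equation}\label{eq:rev}
\pi(z_N\,|\,z_{U\setminus N})\,K^S(z,D)\quad\text{is invariant under }z\mapsto z+D_\gamma+D\;.
\end{equation}

\begin{lemma}[The transport kernel]\label{lem:K}
There is $C_1\lesssim1$ such that the following hold with $\alpha^*=\sum_{n\ge1}C_1^{n-1}(\alpha|_{N\times N})^n$.
\begin{enumerate}[(i)]
\item $K^S(z,D+j)\asymp\phi_j^SK^S(z,D)$ for $j\in N\setminus D$.
\item For $j\in N$, the sum $K^S(z,D)+K^S(z,D+j)$ changes by a factor $\asymp1$ if $z_j$ is flipped, or if $j$ is added to $S$.
\item If $j\in N$ and $f(D+j)=f(D)$ for all $D$, then
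\[
|K^S(z+j,f)-K^S(z,f)|\lesssim\sum_{i\in N\setminus j}\phi_i^S\alpha^*_{ij}K^S(z,|\nabla_if|)\;.
\]
\item $\|\nabla_j\log K^S(\cdot,D)\|\lesssim\bar\phi_j+\sum_{i\in S\cup D}(\alpha_{ij}+\one_{i=j})$ for $j\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\rr_i\asymp\phi_i^S$ and $\|\nabla_j\log\rr_i\|\lesssim\alpha_{ij}$ for $j\ne i$. So Proposition \ref{prop:flip} in Appendix \ref{app:flip} applies, and its part (a) gives (i).

For $j\in N$, the law of the spins in $N\setminus j$ solves a forward equation whose rates are averages of $\rr_i$ over the spin at $j$. Compare it with the process in which this spin is held at $0$. The latter depends neither on $z_j$ nor on whether $j\in S$. Parts (b) and (c), with $\zeta_i\asymp\alpha_{ij}$, give (ii) and (iii).

For frozen $j$, claim (iv) follows from (b), with $\zeta_i\asymp\min(1,\alpha_{ij})$. For $j\in S\cup D$ it follows from (i) and (ii). For the other $j\in N$, apply (b) to the sum in (ii), which equals $(1+O(\phi_j))K^S(z,D)$.
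\end{proof}

\subsection*{Noise along a random tree}
For a non-negative symmetric matrix $m$ on $N$, let $|m|$ be the least number such that $\sum_jm_{ij}\le|m|$ and $\sum_i\phi_im_{ij}\le|m|\phi_j$ for all indices. Then $|m^n|\le|m|^n$, and Lemma \ref{lem:poisson} gives $|\alpha^*|\le\eta^2$. The matrix $m=\eta\sum_{n\ge1}n^{-2}(\alpha^*/\eta^2)^n$ satisfies
\begin{equation}\label{eq:m}
m\ge\alpha^*/\eta\;,\qquad|m|\le2\eta\;,\qquad m^2\lesssim\eta m\;,
\end{equation}
where matrices are compared entrywise. The last bound holds because $\sum_{0<k<n}k^{-2}(n-k)^{-2}\lesssim n^{-2}$.

Adjoin a root $o$, with $m_{oi}=\phi_i$. Choose a tree on a vertex set of the form $S\cup\{o\}$, $S\subseteq N$, with probability proportional to the product of $m$ over its edges. Let $P$ be the law of $S$. Attaching a leaf shows that
\begin{equation}\label{eq:leaf}
P(S\cup j)\ge\Big(\phi_j+\eta^{-1}\sum_{i\in S}\alpha^*_{ij}\Big)P(S)\;,\qquad j\notin S\;.
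\end{equation}
Give each vertex in $S$ an extra factor $2$. By induction on the height, the trees with a given root in $N$ then have total weight at most $2\e^{8\eta}\le4$. The trees rooted at $o$ thus have total weight at most $\exp(4\sum_i\phi_i)$, so that
\begin{equation}\label{eq:size}
P(\emptyset)\ge1/C\;,\qquad\sum_S2^{|S|}P(S)\le C\;.
\end{equation}

Put $\varpi(z)=\big(\pi(y_{F\setminus N}\,|\,x+D_\gamma)/\pi(y_{F\setminus N}\,|\,x)\big)^{1/2}$. Then
\[
2\log\varpi=\int_0^1\nu_t(h')\,\mathrm dt+\log\frac{c_\gamma(x+D_\gamma)}{c_\gamma(x)}\;,
\]
so $\|\nabla_j\log\varpi\|\lesssim\bar\phi_j+s(\gamma,j)$. Here $s(\gamma,j)=0$ for $j\in F$, and $\varpi^2$ has conditional mean $1$ given $x$. It follows that $1/C\le\varpi\le C$, and that $\varpi\to1$ uniformly as $R\to\infty$.

\begin{definition}[Lifted move]
For each \emph{label} $(S,D)$, $S,D\subseteq N$, the lift of $\gamma$ jumps along $e=(z,z+D_\gamma+D)$ at the rate
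\[
c_\gamma(z;S,D)=c_\gamma(x)\,k_\gamma(z;S,D)\;,\qquad k_\gamma(z;S,D)=\varpi(z)P(S)K^S(z,D)\;.
\]
\end{definition}

By \eqref{eq:rev}, the rate belonging to each label is $\pi$-reversible. Probabilities of labels refer to $P(S)K^S(z,D)$, with $z$ fixed. We write
\[
E_\gamma[f]=\sum_{z,S,D}\pi(z)c_\gamma(z;S,D)f\;,
\]
and $e^i$ for the edge $e$ with its endpoint flipped at $i$. For any function $f\ge0$ of the edge and $i,j\in N$,
\begin{align}
E_\gamma\big[\one_{i\in D}f(e)+\phi_i^S(f(e)+f(e^i))\big]&\lesssim E_\gamma[\one_{i\in S}f]\;,\label{eq:L1}\\
E_\gamma\Big[\sum_{i\in S\setminus j}\alpha^*_{ij}f\Big]&\lesssim\eta\,E_\gamma[\one_{j\in S}f]\;.\label{eq:L2}
\end{align}
Indeed, by Lemma \ref{lem:K}(i) and (ii), $K^S(z,D)+K^S(z,D+i)\asymp K^{S\cup i}(z,D)$. If $i\in D\setminus S$, then also $K^S(z,D)\lesssim\phi_iK^{S\cup i}(z,D)$. Now use \eqref{eq:leaf} and $|\alpha^*|\le\eta$.

The \emph{$j$-cell} of $e=(z,z')$ consists of the four edges from $\{z,z+j\}$ to $\{z',z'+j\}$. The two that preserve the spin at $j$ are called \emph{parallel}. Let $\Gamma_j(e)$ be the sum of the four triangle terms
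\[
\Theta(z,z+j;z')\;,\ \ \Theta(z,z+j;z'+j)\;,\ \ \Theta(z',z'+j;z)\;,\ \ \Theta(z',z'+j;z+j)\;,
\]
and define
\[
A_\gamma=E_\gamma[a]\;,\qquad\cG_\gamma=E_\gamma\Big[\sum_{j\in S}\Gamma_j\Big]\;.
\]
The next lemma shows that $\cG_\gamma$ controls the action of rare jumps.

\begin{lemma}[Hardy inequality]\label{lem:hardy}
For $\zeta\in[0,1]^N$,
\begin{equation}\label{eq:hardy}
E_\gamma\Big[\sum_{i\in S\cup D}\zeta_i\,a\Big]\lesssim\Big(\sum_i\phi_i\zeta_i\Big)A_\gamma+\cG_\gamma\;.
\end{equation}
The probability that $i\in S\cup D$ is $\lesssim\phi_i$. Moreover,
\begin{equation}\label{eq:bare}
A_\gamma\le C\sum_z\pi(z)\,a(z,z+D_\gamma)+C\cG_\gamma\;.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:square}(iii) to a non-parallel edge, moving the end with the smaller value of $\rho$. This shows that
\begin{equation}\label{eq:step}
a(e)\le4a(e_1)+4a(e_2)+4\Gamma_i(e)\;,
\end{equation}
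where $e_1,e_2$ are the parallel edges in the $i$-cell of $e$. Write $A_\gamma=\sum_SP(S)f(S)$ and $E_\gamma[\Gamma_i]=\sum_SP(S)f_i(S)$ by summing first over $z$ and $D$. By \eqref{eq:step} and Lemma \ref{lem:K}(i) and (ii),
\[
f(S)\lesssim f(S\setminus i)+f_i(S)\;,\qquad i\in S\;.
\]

Call the components of the tree without $o$ \emph{branches}. In each branch $Y$ mark a vertex at which $\zeta$ attains its maximum $\zeta(Y)$. Let $Z$ be the expectation of $f(S)\sum_Y|Y|\zeta(Y)$. Call a vertex \emph{removable} if it forms a branch by itself, or if it is unmarked and has at most one child. More than half of the vertices of a branch have at most one child, so at least a quarter are removable. Thus $Z$ is at most $4$ times the expectation of $f(S)\sum\zeta(Y)$, summed over the removable vertices $i$ and their branches $Y$.

Remove such a vertex and join its child, if there is one, to its parent. We sum the relative weights of all ways to undo this operation. By \eqref{eq:m}, inserting a leaf below a given vertex of a branch has total weight $O(\eta)$, and so has subdividing the edge above it. In both cases $\zeta(Y)$ is unchanged. New one-vertex branches contribute at most $\sum_i\phi_i\zeta_i$. Therefore
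\[
Z\lesssim\eta Z+\Big(\sum_i\phi_i\zeta_i\Big)A_\gamma+\cG_\gamma\;.
\]
Absorbing $\eta Z$ and using \eqref{eq:L1}, we obtain \eqref{eq:hardy}. The same argument with $f=1$, $f_i=0$ and $\zeta$ the indicator of a site gives the second claim.

Finally, by \eqref{eq:hardy} there is a ball of bounded radius around $v_\gamma$ such that the sets $D$ not contained in it contribute at most $\frac12A_\gamma+C\cG_\gamma$ to $A_\gamma$. For the other sets, apply \eqref{eq:step} once for each element. Every resulting term $\Gamma_i$ occurs in $\cG_\gamma$, for $S=\{i\}$, with weight at least $\pi(z)/C$. This proves \eqref{eq:bare}.
\end{proof}

\subsection*{The mixed part of the Hessian}
The expression $B$ in \eqref{eq:AB} is quadratic in the rates. We denote the associated bilinear expression by $B(\cdot,\cdot)$. Its arguments will be lifted moves $\gamma$ and heat-bath flips $j\in F$. Put $\cS_j=B(j,j)$. The following estimate is the reason for the construction above.

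\begin{proposition}[Gain from the noise]\label{prop:mixed}
There is $\kappa_0=\kappa_0(\Delta,p_*,\chi)>0$, independent of $\eps$, such that
\[
\sum_{j\in N}B(\gamma,j)\succeq\kappa_0\cG_\gamma-C\sum_{j\in N}\phi_j\cS_j\;.
\]
\end{proposition}

\begin{proof}
Fix $j$ and $S$. In a $j$-cell, let $w_{ss'}$ be the weight in $E_\gamma$ of the edge with $z_j=s$ and $z'_j=s'$, normalised to total mass $1$. On this edge put $\bar c_j=w_{1-s,0}+w_{1-s,1}$ and $T_{ss'}=T(z;z',z+j)$. Then
\begin{equation}\label{eq:split}
B(\gamma,j)=E_\gamma[\bar c_jT(z;z',z+j)]+E_\gamma[(c_j-\bar c_j)T(z;z',z+j)]\;.
\end{equation}
Symmetrise the first term under reversal of the edge. In each cell we obtain two squares, with weights $w_{00}w_{11}$ and $w_{01}w_{10}$, and the four triangles, with weights $w_{0s}w_{1s}$ and $w_{s0}w_{s1}$. If $j\in S$, all $w_{ss'}$ are $\asymp1$ by Lemma \ref{lem:K}. By Lemma \ref{lem:square}, the first term in \eqref{eq:split} is therefore $\gtrsim E_\gamma[\one_{j\in S}\Gamma_j]$.

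For the second term, fix also the spins of $z$ away from $j$. Let $p_s$ be the conditional probability that $z_j=s$, and let $k_s$ be the law of $D\setminus j$ given $z_j=s$. Put $k=p_0k_0+p_1k_1$. If $z_j=s$, then $c_j=p_{1-s}$ and $\bar c_j=p_{1-s}k_{1-s}/k$. The conditional expectation of $(c_j-\bar c_j)T$ thus equals
\begin{equation}\label{eq:cov}
p_0p_1\sum_{D\subseteq N\setminus j}(k_0-k_1)(D)f(D)\;,\qquad f=\frac{p_0k_0\bar T_0-p_1k_1\bar T_1}{k}\;,
\end{equation}
where $\bar T_s$ is an average of $T_{s0}$ and $T_{s1}$.

By symmetry we may assume that $\rho$ is at least as large at $z_j=0$ as at $z_j=1$. Put $\Gamma_j^+(e)=\Gamma_j(e)+b(z,z+j)+b(z',z'+j)$. The sums $T_{0s}+T_{1s}$ are triangle terms, and $|T_{01}-T_{00}|\lesssim\Gamma_j^+$ by Lemma \ref{lem:second}. Since $f$ is a convex combination of the numbers $(-1)^sT_{ss'}$, we get $f=T_{00}+O(\Gamma_j^+)$. Another application of Lemma \ref{lem:second} gives
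\[
|\nabla_if(D)|\lesssim\Gamma_i^+(e)+\Gamma_j^+(e)+\Gamma_j^+(e^i)\;,
\]
where $e$ is the edge $00$ of the cell. Note that $w_{00}\asymp1$ for every $S$.

We now apply Lemma \ref{lem:K}(iii) to \eqref{eq:cov}, and then \eqref{eq:L1} and \eqref{eq:L2}. The absolute values of the second terms in \eqref{eq:split} sum to at most a constant times
\[
\sum_{i\ne j}\alpha^*_{ij}\,E_\gamma\big[\one_{i\in S}(\Gamma_i^++\Gamma_j^+)\big]\lesssim\eta\sum_jE_\gamma[\one_{j\in S}\Gamma_j^+]\le\eta\,\cG_\gamma+C\sum_j\phi_j\cS_j\;.
\]
For small $\eta$ this proves the numerical inequality. For $j\in S$ the edges of a $j$-cell have comparable weights, and $c_j\ge p_*$. So each term $T$ has a coefficient in $\cG_\gamma$ that is $\lesssim$ its coefficient in $\sum_jB(\gamma,j)$. After decreasing $\kappa_0$, the inequality holds in the sense of $\succeq$.
\end{proof}

\subsection*{Pairs of lifted moves}
Let $\cS_\gamma$ be the part of $B(\gamma,\gamma)$ in which the two labels agree. To a label we attach the numbers
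\[
\lambda=1+\sum_{i\in S\cup D}d(v_\gamma,i)\;,\qquad n_j=s(\gamma,j)+\bar\phi_j+\sum_{i\in S\cup D}(\alpha_{ij}+\one_{i=j})\;.
\]
By Lemmas \ref{lem:poisson} and \ref{lem:K}(iv),
\begin{equation}\label{eq:n}
\one_{j\in D_\gamma\cup D}+\|\nabla_j\log c_\gamma(\cdot\,;S,D)\|\lesssim n_j\;,\qquad\sum_jn_j\le C\lambda\;.
\end{equation}
The probability that the transport makes no flip is at least $\e^{-C(1+|S|)}$. Together with \eqref{eq:phi}, \eqref{eq:leaf}, \eqref{eq:size} and Lemma \ref{lem:K}(i), this gives $c_\gamma(z;S,D)\ge\e^{-C_2\lambda}$ for a constant $C_2$. For $t\ge1$ we shall use Lemmas \ref{lem:single} and \ref{lem:pair} with $\Lambda_t=(C_2+1)\lambda+t$, so that
\begin{equation}\label{eq:b}
E_\gamma[\lambda\e^{-\Lambda_t}b]\le2\e^{-t}\cS_\gamma\;.
\end{equation}

Given $S$, the number of flips outside $S$ is dominated by a Poisson variable of bounded mean. Hence $|S\cup D|$ has an exponential tail, by \eqref{eq:size}. So has the largest distance from $v_\gamma$ to a site of $S\cup D$, by Lemma \ref{lem:hardy}. The event $\lambda>\ell^2$ therefore has probability at most $C\e^{-\ell/C}$. The mean of $n_j$ is $\lesssim s(\gamma,j)+\bar\phi_j$. Splitting according to this event, with $\ell$ a large multiple of $1+d(v_\gamma,j)$, we find a localised matrix $\bar n\ge s+\bar\phi$ such that
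\begin{equation}\label{eq:nbar}
\sum_{S,D}c_\gamma(z;S,D)\,\lambda n_j\le\bar n(\gamma,j)\qquad\text{for all }z\;.
\end{equation}

\begin{lemma}[Errors between lifted moves]\label{lem:errors}
Let $t,t'\ge1$, and let $B'$ be the part of $B(\gamma,\gamma')$ coming from an arbitrary set of pairs of labels.
\begin{enumerate}[(i)]
\item $B'\ge\frac12\Pi'-C(t'A_\gamma+tA_{\gamma'}+\e^{-t}\cS_\gamma+\e^{-t'}\cS_{\gamma'})$, where $\Pi'$ is $B'$ with $T$ replaced by $\Pi$.
\item $B'\ge-\mathcal E_{t,t'}(\gamma,\gamma')-\mathcal E_{t',t}(\gamma',\gamma)$, where
\[
\mathcal E_{t,t'}(\gamma,\gamma')=C\sum_j\bar n(\gamma',j)\,E_\gamma\big[n_j(t'a+\e^{-\Lambda_t}b)\big]\;.
\]
\item For every set $\cM'$ of moves,
\[
\sum_{\gamma'\in\cM'}\mathcal E_{t,t'}(\gamma,\gamma')\le Ct'\sum_{\gamma'\in\cM'}(\bar n\bar n^{\mathsf T})(\gamma,\gamma')\,A_\gamma+Ct'\cG_\gamma+C\e^{-t}\cS_\gamma\;.
\]
\end{enumerate}
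\end{lemma}

\begin{proof}
Use $\Lambda_t$ for the labels of $\gamma$ and $\Lambda_{t'}$ for those of $\gamma'$. Part (i) follows from Lemma \ref{lem:single}, \eqref{eq:b} and the boundedness of the mean of $\lambda$. For (ii), apply Lemma \ref{lem:pair} to each pair of labels. By \eqref{eq:n} we have $\omega\lesssim\sum_jn_jn'_j$, and we sum over the other label using \eqref{eq:nbar}. In (iii), the weights $\sum_{\gamma'\in\cM'}\bar n(\gamma',j)$ are bounded. The claim then follows from \eqref{eq:hardy}, Lemma \ref{lem:poisson} and \eqref{eq:b}.
\end{proof}

\section{Proof of the fibration theorem}\label{sec:proof}

Regard each $D\in\cD$ of the given chain as a move, attached to one of its sites, and let $\cM_0$ be the family of these moves. A family $\cM_1$ of auxiliary moves is defined below. The new chain consists of
\begin{itemize}
\item the lifts of the moves in $\cM_0$;
\item the lifts of the moves in $\cM_1$, with rates multiplied by a small $\xi>0$;
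\item the heat-bath flips at the sites of $F$, with rates multiplied by a large $M$.
\end{itemize}
Once the parameters are fixed, this chain is tame. Indeed, every label then has rate at least $1/C$, so that $n_j\le C\bar n(\gamma,j)$ by \eqref{eq:nbar}, and \eqref{eq:n} applies.

We shall choose parameters $\delta,r,\xi,r_1,M,R$, in this order, and estimate $B_{r'}$ for the new chain, where $r'$ is sufficiently large. Pairs of distant jumps are only estimated by Lemma \ref{lem:pair}, which may be applied to just those pairs that occur in $B_{r'}$. Hence the resulting lower bounds do not depend on $r'$. If $X=\emptyset$, only Step 4 is needed.

\subsection*{Step 1: Diagonal and distant pairs}
For the given chain, $\frac\kappa2\cS\succeq\kappa_1A$ with a constant $\kappa_1>0$. Thus, for $0<\delta\le\kappa/2$ and $r\ge r_0$,
\begin{equation}\label{eq:cert}
B_r-\delta\cS-\kappa_1A=\sum_{v\in X}\Phi_v\;,
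\end{equation}
with forms $\Phi_v$ on $\{0,1\}^X$ as in the definition of $\succeq$.

Lemma \ref{lem:errors}(i), applied to the pairs of distinct labels with $t=t'$ large, gives $B(\gamma,\gamma)\succeq\frac12\cS_\gamma-CA_\gamma$. Fix $\delta$ with $C\delta\le\kappa_1/8$. Call $\gamma,\gamma'\in\cM_0$ \emph{near} if $d(D_\gamma,D_{\gamma'})\le r$, and \emph{far} otherwise. To the far pairs we apply Lemma \ref{lem:errors}(ii) and (iii). Since $\bar n\bar n^{\mathsf T}$ is localised, we can choose first $t=t'$ and then $r$ so large that
\begin{equation}\label{eq:step1}
\delta\sum_{\cM_0}B(\gamma,\gamma)+\sum_{\rm far}B(\gamma,\gamma')\succeq\sum_{\cM_0}\Big(\frac\delta4\cS_\gamma-\frac{\kappa_1}4A_\gamma-C\cG_\gamma\Big)\;.
\end{equation}
Here and below, sums over distant pairs are restricted to the terms of $B_{r'}$.

\subsection*{Step 2: The auxiliary moves}
Let $W_v$ be the intersection of $X$ with a ball of bounded radius around $v$, containing all sets that occur in $\Phi_v$. Let $\cM_1(v)$ consist of one move at $v$ for each $D\subseteq W_v$, including $D=\emptyset$, with rate $(\pi_X(x+D)/\pi_X(x))^{1/2}$. Put $\cM_1=\bigcup_v\cM_1(v)$. By Proposition \ref{prop:J}, Section \ref{sec:lift} applies to $\cM_0\cup\cM_1$. The notation $A_\gamma,\cS_\gamma,\cG_\gamma,B(\gamma,\gamma')$ does not include the factor $\xi$.

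We use the parameter $t=2\log(1/\xi)$ for moves in $\cM_1$, and $t=1$ for moves in $\cM_0$. To the pairs consisting of $\gamma\in\cM_1(v)$ and a singleton move $\{i\}\in\cM_0$ with $i\in W_v$, we apply Lemma \ref{lem:errors}(i). Keeping only the empty labels in $\Pi'$, we retain the positive term
\[
\frac1C\sum_z\pi(z)\sum_{D\subseteq W_v}\sum_{i\in W_v}\Pi(z;z+D,z+i)\;.
\]
On each cube obtained by fixing the spins outside $W_v$, the measure $\pi$ varies by a bounded factor. By Lemma \ref{lem:long} and \eqref{eq:bare}, for any prescribed $C_3$ the positive term is at least
\[
\sum_{\gamma\in\cM_1(v)}(C_3A_\gamma-C'\cG_\gamma)-C'\sum_{i\in W_v}A_{\{i\}}\;,
\]
where $C'$ depends on $C_3$ but not on $\xi$. To all other pairs involving $\cM_1$, except the terms $\cS_\gamma$, we apply Lemma \ref{lem:errors}(ii) and (iii). Altogether, the part $B^{\rm aux}$ of $B_{r'}$ formed by two lifted moves, at least one of them auxiliary, satisfies
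\begin{multline*}
B^{\rm aux}\succeq\sum_{\cM_1}\Big(\xi(C_3-C)A_\gamma+(\xi^2-C\xi^3)\cS_\gamma\Big)\\
-C'\xi\log\frac1\xi\sum_{\cM_0}(A_\gamma+\cS_\gamma)-C'\sum_\gamma\cG_\gamma\;,
\end{multline*}
with $C$ independent of $C_3$ and $\xi$. Take $C_3=C+1$, and then fix $\xi$ so small that
\begin{equation}\label{eq:step2}
B^{\rm aux}\succeq\sum_{\cM_1}\Big(\xi A_\gamma+\frac{\xi^2}2\cS_\gamma\Big)-\sum_{\cM_0}\Big(\frac{\kappa_1}8A_\gamma+\frac\delta{16}\cS_\gamma\Big)-C\sum_\gamma\cG_\gamma\;.
\end{equation}

\subsection*{Step 3: Lifting the local inequalities}
We lift a form on $\{0,1\}^X$ by replacing each term $\pi_X(x)T(x;x+D_\gamma,x+D_{\gamma'})$ by
\[
\sum_y\pi(z)\sum_{S,D,S',D'}k_\gamma(z;S,D)k_{\gamma'}(z;S',D')\,T(z;z+D_\gamma+D,z+D_{\gamma'}+D')\;,
\]
and similarly for the terms $a$. This operation is linear, so \eqref{eq:cert} becomes
\begin{equation}\label{eq:lifted}
\sum_{\rm near}B(\gamma,\gamma')-\delta\sum_{\cM_0}B(\gamma,\gamma)-\kappa_1\sum_{\cM_0}A_\gamma=\sum_v\tilde\Phi_v\;.
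\end{equation}

Fix $v$, put $N_v=\{i\in F:d(v,i)\le r_1\}$, and suppose that $R\ge r_1+\diam W_v$. In this step $o(1)$ refers to $r_1\to\infty$, uniformly in $R$. Call a label \emph{inner} if $D\subseteq N_v$. For every move attached to a site of $W_v$, Lemma \ref{lem:hardy} and $\varpi\to1$ give
\begin{equation}\label{eq:inner}
\sum_{\rm inner}k_\gamma(z;S,D)=1+o(1)\;.
\end{equation}

Let $Q$ be a cube obtained by fixing the spins outside $W_v\cup N_v$. Sum the detailed balance equations of a move in $\cM_1(v)$ over its inner labels and over the spins in $N_v$. By \eqref{eq:inner}, this shows that $\pi(y_{F\setminus N_v}\,|\,x)$ is constant on $Q$ up to a factor $1+o(1)$. Now suppose that on $Q$ the functions $\rho,\psi$ depend only on the spins in $W_v$. The inner terms in $Q$ that lift a given term of $\Phi_v$ then add up to that term, multiplied by a common constant and by $1+o(1)$.

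We can thus multiply these inner terms by factors in $[1-o(1),1]$, so that the resulting form $\Phi_Q$ agrees on such $\rho,\psi$ with a positive multiple of the part of $\Phi_v$ belonging to one $W_v$-cube. That part is non-negative, as one sees by taking $\psi=0$ off the cube. Hence Lemma \ref{lem:collapse} applies to $\Phi_Q/(C\pi(Q))$.

Every edge of $Q$ is a jump of a lifted move in $\cM_1(v)$. For $S=\emptyset$ and for $S=\{j\}$, $j\in N_v$, its rate is bounded below in terms of $r_1$. The terms $b$ and $\Theta$ in Lemma \ref{lem:collapse} are therefore controlled by $\cS_\gamma$ and $\cG_\gamma$. Choosing the parameter of that lemma small enough, we get
\[
\sum_Q\Phi_Q\ge-\sum_{\gamma\in\cM_1(v)}\Big(\frac{\xi^2}4\cS_\gamma+C(r_1)\,\cG_\gamma\Big)\;.
\]

In the remainder $\tilde\Phi_v-\sum_Q\Phi_Q$, the coefficients of $T$ are non-negative. All coefficients are at most $C$ times the corresponding ones in $B(\gamma,\gamma')$ or $A_\gamma$ in absolute value, with an additional factor $o(1)$ if all labels involved are inner. By the tail bound for $\lambda$, the expectation of $\lambda\one_{D\not\subseteq N_v}$ is $o(1)$. Lemma \ref{lem:single}, with $\Lambda_t$, and \eqref{eq:b} therefore bound the remainder from below by
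\[
-C\sum_{\gamma\in\cM_0,\ D_\gamma\subseteq W_v}\Big(t\,o(1)A_\gamma+t\,E_\gamma[\one_{D\not\subseteq N_v}a]+\e^{-t}\cS_\gamma\Big)\;,
\]
where $C$ does not depend on $r_1$. By \eqref{eq:hardy}, the middle expectation is at most $o(1)A_\gamma+C\cG_\gamma$. Choosing first $t$ and then $r_1$ large, we conclude that
\begin{equation}\label{eq:step3}
\sum_v\tilde\Phi_v\succeq-\sum_{\cM_0}\Big(\frac{\kappa_1}8A_\gamma+\frac\delta{16}\cS_\gamma\Big)-\sum_{\cM_1}\frac{\xi^2}4\cS_\gamma-C\sum_\gamma\cG_\gamma\;.
\end{equation}

Let $B^{\rm slow}$ be the part of $B_{r'}$ formed by two lifted moves. Combining \eqref{eq:step1}, \eqref{eq:step2}, \eqref{eq:lifted} and \eqref{eq:step3} gives
\begin{equation}\label{eq:slow}
B^{\rm slow}\succeq\sum_\gamma\big(\kappa_2(A_\gamma+\cS_\gamma)-C_4\cG_\gamma\big)\;,
\end{equation}
where $\kappa_2>0$ and $C_4$ depend neither on $M$ nor on $R$.

\subsection*{Step 4: Speeding up the fibres}
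For distinct $i,j\in F$, Lemma \ref{lem:pair} gives $-B(i,j)\lesssim J(i,j)(\cS_i+\cS_j)$. By \eqref{eq:weak}, the part of $B_{r'}$ formed by two heat-bath flips satisfies
\begin{equation}\label{eq:fast}
B^{\rm fast}\succeq\tfrac12M^2\sum_{j\in F}\cS_j\;.
\end{equation}

It remains to consider a move $\gamma$ and the sites $j\in F\setminus N$. We apply Lemma \ref{lem:pair} to each label, with $\Lambda=\Lambda_{2\log M}$ and $\Lambda'=1$. Here $\omega\lesssim n_j$, and
\[
\sum_{j\in F\setminus N}n_j=\eps_R+\sum_{i\in S\cup D}\zeta_i\;,\qquad\eps_R=\sum_{j\in F\setminus N}\bar\phi_j\;,\quad\zeta_i=\sum_{j\in F\setminus N}\alpha_{ij}\;.
\]
As $R\to\infty$, we have $\eps_R\to0$ uniformly. Lemma \ref{lem:poisson} gives $\zeta_i\lesssim\sqrt\eps$ and $\sum_i\phi_i\zeta_i\lesssim\eps_R$. By \eqref{eq:hardy}, the total loss in the action of $\gamma$ is $\lesssim\eps_RA_\gamma+\sqrt\eps\,\cG_\gamma$. The other losses are estimated by \eqref{eq:b} and \eqref{eq:nbar}. Since $\eps$ is small, Proposition \ref{prop:mixed} now yields
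\begin{equation}\label{eq:mix}
\sum_{j\in F}B(\gamma,j)\succeq\frac{\kappa_0}2\cG_\gamma-C\eps_RA_\gamma-\frac C{M^2}\cS_\gamma-C\log M\sum_{j\in F}\bar n(\gamma,j)\cS_j\;.
\end{equation}

This expression enters $B_{r'}$ with the factor $2M$ or $2M\xi$. Choose $M$ so large that $\kappa_0M\xi\ge C_4$, that $2C/M\le\kappa_2/2$, and that $2CM\log M\sum_\gamma\bar n(\gamma,j)\le M^2/4$ for all $j$. Then choose $R$ so large that $2CM\eps_R\le\kappa_2$ for all $\gamma$. Adding \eqref{eq:slow}, \eqref{eq:fast} and \eqref{eq:mix}, we arrive at
\[
B_{r'}\succeq\frac{\kappa_2}2\sum_\gamma\cS_\gamma+\frac{M^2}4\sum_{j\in F}\cS_j\;.
\]
The right-hand side contains each diagonal term $\pi(z)T(z;z',z')$ of the new chain with a coefficient bounded below. Hence the new chain is locally positive, and Theorem \ref{thm:fib} is proved. \qed

\section{The Ising model}\label{sec:ising}

\begin{proof}[Proof of Theorem \ref{thm:ising}]
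The models \eqref{eq:ising} satisfy (A1), and (A2) with $p_*=(1+\e^{2\Delta\beta+2H})^{-1}$. For the sufficiency statements it remains to check (A3).

By Weitz's recursion \cite{We06}, the log-odds of the spin at $v$ under a pinning equal $2H_v+\sum_{w\sim v}f_{vw}(\ell_w)$, where
\[
f_{vw}(\ell)=2\operatorname{artanh}\big(\tanh\beta_{vw}\,\tanh(\ell/2)\big)\;.
\]
Here $\ell_w$ denotes the log-odds at $w$ in a model on $G-v$ with the same pinning and with modified fields, which do not depend on the pinned values. We have $|f'_{vw}|\le\tanh\beta$ and $|f_{vw}|\le2\beta$. By induction on the number of vertices, $I(u,v)\le\beta\sum(\tanh\beta)^{k-1}$, where the sum runs over the self-avoiding paths from $v$ to $u$ and $k$ is the length of the path. If $(\Delta-1)\tanh\beta<1$, then (A3) holds with $\chi=\beta\Delta/(1-(\Delta-1)\tanh\beta)$.

For ferromagnets, \cite[Theorem 1.1]{DSS23} states that the difference between the expectations of $\sigma_v$ under plus and minus conditions on a given set is maximal when all other fields vanish. Infinite fields, that is, pinnings, are allowed. The difference is non-negative by the FKG inequality. Thus $I(u,v)\le\langle\sigma_u\sigma_v\rangle_0$, and (A3) follows in case (2).

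Conversely, $\Ric\ge\kappa>0$ implies a Poincar\'e inequality with constant $1/\kappa$ \cite{EM12}. Apply it to $\sum_v\sigma_v$. For an $R$-local chain and a zero-field model, this gives
\[
\frac1{|V|}\sum_{u,v}\langle\sigma_u\sigma_v\rangle_0\le\frac{C(\Delta,R)}\kappa\;,
\]
which proves the necessity in (2). Finally, take $\beta_{uv}=\beta$ and $H_v=0$ on a $\Delta$-regular graph of girth larger than $2k$. Griffiths' inequality gives $\langle\sigma_u\sigma_v\rangle_0\ge(\tanh\beta)^{d(u,v)}$. If $(\Delta-1)\tanh\beta\ge1$, the left-hand side above is at least $k$. As $k$ is arbitrary, the family in (1) is not uniformly curved.
\end{proof}

\appendix

\section{Regularity of the marginals}\label{app:marg}

The argument is a recursion over spheres, in the spirit of Simon's inequality \cite{Si80}.

\begin{proof}[Proof of Proposition \ref{prop:J}]
For $v\notin\Lambda$ put $p_{v,\Lambda}(\tau)=\pi(z_v=1\,|\,z_\Lambda=\tau)$. By (A3) there is a radius $1\le\ell(v)\le2\chi+1$ such that the influences on $v$ from the sphere of this radius sum to at most $\frac12$. Let $u_1,\dots,u_n$ be the sites of the sphere outside $\Lambda$, and put $\Lambda_k=\Lambda\cup\{u_1,\dots,u_{k-1}\}$.

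Reveal the spins at $u_1,\dots,u_n$ in turn. By (A1), $p_{v,\Lambda}(\tau)=f(q(\tau))$, where $q$ has the coordinates
\[
q_{k,\omega}(\tau)=p_{u_k,\Lambda_k}(\tau,\omega)\;,\qquad\omega\in\{0,1\}^{k-1}\;,
\]
and $f$ is a polynomial depending only on the part of $\tau$ in the closed ball. Its number of variables and its derivatives on the unit cube are $\lesssim1$. The derivative $\partial f/\partial q_{k,\omega}$ is the product of the probability of $\omega$, computed from the coordinates of lower index, and a factor computed from those of higher index. If the latter come from $q(\tau)$, this factor is at most $I(u_k,v)$ in absolute value.

Let $i\in\Lambda$ lie outside the ball. Change $q(\tau)$ into $q(\tau+i)$ one index at a time, starting with $k=1$. This gives
\[
I(i,v)\le\sum_{d(u,v)=\ell(v)}I(i,u)I(u,v)\;.
\]
Choose $\delta_0$ with $\e^{4\delta_0(2\chi+1)}\le\frac32$. Then $Z_1=\max_v\sum_i\e^{2\delta_0d(i,v)}I(i,v)$ satisfies $Z_1\le O(1)+\frac34Z_1$, so $Z_1\lesssim1$.

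For distinct $i,j\in\Lambda$ outside the ball, interpolate $q$ bilinearly between its four values. Using $|\nabla_i\nabla_jq|\le2\min(\|\nabla_iq\|,\|\nabla_jq\|)$, we get
\[
\nabla_i\nabla_j(f\circ q)=f'(q)\,\nabla_i\nabla_jq+O(\|\nabla_iq\|\,\|\nabla_jq\|)\;.
\]
Therefore
\[
\|\nabla_i\nabla_jp_{v,\Lambda}\|\le\sum_kI(u_k,v)\|\nabla_i\nabla_jp_{u_k,\Lambda_k}\|+O\Big(\sum_{k,l}I(i,u_k)I(j,u_l)\Big)\;.
\]
If $i$ lies in the ball we use the bound $2I(j,v)$ instead, and symmetrically for $j$. It follows that
\[
Z_2=\max_{v,\Lambda}\sum_{i\ne j}\e^{2\delta_0(d(i,v)+d(j,v))}\|\nabla_i\nabla_jp_{v,\Lambda}\|
\]
satisfies $Z_2\le O(1)+\frac34Z_2$, so $Z_2\lesssim1$.

Finally, $\nabla_vh=\pm\log(p/(1-p))$ with $p=p_{v,U\setminus v}\in[p_*,1-p_*]$. The same chain rule transfers the bounds on $Z_1$ and $Z_2$ to the second and third differences of $h$. Repeated indices are reduced by $\nabla_i^2=-2\nabla_i$.
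\end{proof}

\section{Weakly interacting flip processes}\label{app:flip}

Consider a process on the subsets of a finite set, started at $\emptyset$, which flips $i$ at a rate $\rr_i(t,D)$ that is continuous in $t\in[0,1]$. Let $k_t$ be its law. Suppose that $\rr_i\asymp\mu_i$, where $0<\mu_i\lesssim1$, and that $\|\nabla_j\log\rr_i\|\lesssim\alpha_{ij}$ for $j\ne i$. The matrix $\alpha$ is assumed to be symmetric, with row sums that are sufficiently small in terms of the implicit constants.

\begin{proposition}\label{prop:flip}\mbox{}
\begin{enumerate}[(a)]
\item $k_t(D+i)\asymp t\mu_ik_t(D)$ for $i\notin D$.
\item Let $\bar k_t$ be the law for rates $\bar\rr_i$ with $|\log(\bar\rr_i/\rr_i)|\le\zeta_i\lesssim1$. Then, for $t>0$,
\[
|\log\bar k_t(D)-\log k_t(D)|\lesssim\sum_{i\in D}\zeta_i+\sum_i\mu_i\zeta_i\;.
\]
\item If moreover $\sum_i\zeta_i\lesssim1$, then
\[
|\bar k_1(f)-k_1(f)|\lesssim\sum_i\mu_i\zeta_i^*\,k_1(|\nabla_if|)\;,
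\]
where $\zeta^*=\sum_{n\ge0}(C_1\alpha)^n\zeta$ for some $C_1\lesssim1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Start instead from the product measure for which the ratios $\varrho_i(D)=k_t(D+i)/k_t(D)$, $i\notin D$, equal $t_0\mu_i$ at time $0$, where $0<t_0\le1$. Put $\tau=t+t_0$. We claim that $\tau\mu_i/C_*<\varrho_i<C_*\tau\mu_i$ for a large constant $C_*$. Part (a) then follows as $t_0\to0$.

By the forward equation, the flips at $i$ contribute
\[
(1+\varrho_i)\big(\rr_i(D)/\varrho_i-\rr_i(D+i)\big)
\]
to $\partial_t\log\varrho_i(D)$. This is non-positive unless $\varrho_i\lesssim1$. For large $C_*$ it is therefore at most $1/(2\tau)$ on the upper barrier, and it is at least $2/\tau$ on the lower barrier. The flips at $l\ne i$ contribute
\[
\rr_l(D+i+l)\frac{k_t(D+i+l)}{k_t(D+i)}-\rr_l(D+l)\frac{k_t(D+l)}{k_t(D)}-\nabla_i\rr_l(D)\;.
\]
Consider the first time at which some $\varrho_i(D)$ meets a barrier. Both fractions are then $\lesssim1/(\tau\mu_l)$. On the upper barrier, $D$ maximises $\varrho_i$, so the first fraction is at most the second, and the contribution is $\lesssim\alpha_{li}/\tau$. On the lower barrier it is likewise $\gtrsim-\alpha_{li}/\tau$. As $\sum_l\alpha_{li}$ is small, $\partial_t\log\varrho_i<1/\tau$ in the first case and $\partial_t\log\varrho_i>1/\tau$ in the second. Both are impossible at a first contact.

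(b) Consider the functions
\[
k_t(D)\exp\Big(\pm\sum_{i\in D}\zeta_i\pm Ct\sum_i\mu_i\zeta_i\Big)
\]
and insert them into the forward equation for $\bar\rr$. The inflow from $D+i$ with $i\in D$ has the favourable sign, because $\e^{-\zeta_i}\bar\rr_i\le\rr_i\le\e^{\zeta_i}\bar\rr_i$. By (a), all other relative errors are $O(\mu_i\zeta_i)$. For a suitable $C\lesssim1$ the two functions are thus a supersolution and a subsolution with the same initial value as $\bar k$. The comparison principle gives (b).

(c) Let $f_t$ solve the backward equation for $\rr$ with $f_1=f$, and put $N_i(t)=k_t(|\nabla_if_t|)$ and $\bar N_i=\mu_i\int_0^1N_i\,\mathrm dt$. By (b) we have $\bar k_t\asymp k_t$, so Duhamel's formula gives
\[
|\bar k_1(f)-k_1(f)|\lesssim\sum_i\zeta_i\bar N_i\;.
\]
Apply $\nabla_i$ to the backward equation and multiply by the sign of $\nabla_if_t$. The term with index $i$ is non-negative, and $|\nabla_if_t|$ does not depend on the coordinate $i$. Hence, for almost every $t$,
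\[
\partial_t|\nabla_if_t|\ge-\sum_l\rr_l\nabla_l|\nabla_if_t|-\sum_{l\ne i}\|\nabla_i\rr_l\|\,|\nabla_lf_t(\cdot+i)|\;.
\]
Integrating against $k_t$ and using (a), we find $t\mu_iN_i'\ge-C_1\sum_l\alpha_{il}\mu_lN_l$. Integration by parts in $t$ gives
\[
\bar N_i\le\mu_iN_i(1)+C_1\sum_l\alpha_{il}\bar N_l\;.
\]
Iterating this inequality and using the symmetry of $\alpha$ proves (c).
\end{proof}

\end{document}
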